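\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-1}
\newtheorem{result}{Result}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\G}{\mathcal{G}}
\begin{document}

\title{Power threshold and universal nonlinear stage of modulational instability in nonlocal Kerr media with sine-oscillatory response}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the nonlocal Kerr medium with a sine-oscillatory response of characteristic length $w_m$, the plane-wave theory of modulational instability (MI) predicts an infinite gain at the wave number $1/w_m$. We study this resonant MI for broad collimated beams of finite power $P$ and arbitrary profile, and prove three results for the full nonlocal nonlinear Schr\"odinger equation. First, the largest gain is finite and equals $(kw_m^2)^{-1}\sqrt{P/P_c-1}$, with $P_c=\pi n_0/(2k^2w_m|n_2|)$, whatever the profile and the sign of the Kerr coefficient $n_2$. Second, $P>P_c$ is necessary and sufficient for the instability. Below $P_c$, a beam in a medium with $n_2<0$ stays collimated at all distances. Third, the nonlinear stage is universal. In the limit of broad beams and weak seeds, the index grating follows a single orbit of the Hamiltonian mean-field model, fixed by $P/P_c$ alone. This description holds through pump depletion and beyond caustics. At high power any fixed number of sidebands carries a vanishing fraction of the light, so no finite wave-mixing model can describe the nonlinear stage.
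\end{abstract}
\maketitle

\section{Introduction}

A uniform wave in a nonlinear medium may amplify its own small ripples until it breaks into a regular pattern. This process, modulational instability (MI), is familiar from water waves~\cite{BF}, laser beams~\cite{BT} and optical fibers~\cite{Tai}. The gain spectrum tells which ripples grow, and the nonlinear stage tells what they grow into. For the local Kerr medium both are known in closed form, the latter through the Akhmediev breather~\cite{AK}.

In a nonlocal Kerr medium, a beam with envelope $U(X,z)$ induces the index change
\begin{equation}\label{dn}
\Delta n=n_2\int R(X-X')\,|U(X',z)|^2dX',
\end{equation}
where $n_2$ is the Kerr coefficient and $R$ is the response function. We consider the sine-oscillatory response
\begin{equation}\label{R}
R(X)=\frac{1}{2w_m}\sin\frac{|X|}{w_m}.
\end{equation}
It arose in the theory of quadratic solitons~\cite{Nikolov} and has served as a model of nematic liquid crystals with negative dielectric anisotropy~\cite{Liang,Review}.

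The MI of plane waves in nonlocal media was analyzed in Refs.~\cite{Krol,Wyller} and observed in Ref.~\cite{Pecc}. Wang \emph{et al.}~\cite{Wang} treated the response~(\ref{R}). For a plane wave of intensity $I_0$, with wave number $k$ and linear index $n_0$, they obtained the gain
\begin{equation}\label{pw}
g=2|k_X|\,\re\sqrt{\frac{n_2I_0}{n_0(1-w_m^2k_X^2)}-\frac{k_X^2}{4k^2}}.
\end{equation}
They concluded that MI occurs for both signs of $n_2$, with its maximum at $|k_X|=1/w_m$, and expressed the MI condition as $|\Delta k|<2|\gamma|$ in terms of four-wave mixing (FWM). Later work on this medium addressed induced MI~\cite{Guan} and solitons~\cite{Multi}; see the review~\cite{Review}. The maximum of Eq.~(\ref{pw}) is infinite, however, at every intensity. The formula therefore does not say how fast a real beam breaks up, whether it does so at all, or what it becomes.

The closest results for finite systems come from cold atoms, where a waveguide mediates the same interaction. Chang \emph{et al.}~\cite{Chang} found ordered states whose phase slips by about $\pi$ across the sample. Grie{\ss}er and Ritsch~\cite{GR} linearized the Vlasov equation of a trapped thermal gas. By asymptotic expansion they obtained modes labeled by odd integers and a threshold set by the total atom number, and they also constructed thermal equilibria. The odd-integer spectrum below is the wave counterpart of theirs. For a related condensate model, Ostermann \emph{et al.}~\cite{OPR} obtained a threshold by quantizing the plane-wave spectrum, and followed the dynamics numerically. These works contain neither error estimates for the nonlinear equation nor an analytical description of the nonlinear evolution.

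In this paper we supply both. Section~\ref{sec2} derives the gain of a finite beam with an error bound, and proves nonlinear stability below a critical power. Section~\ref{sec3} contains the main result: above that power, the nonlinear stage reduces to one orbit of the Hamiltonian mean-field (HMF) model~\cite{AR,Chavanis,Plestid}. Technical steps are given in the Appendices.

\section{MI of finite beams in Kerr media with sine-oscillatory response}\label{sec2}

\subsection{Evolution equation for the index grating}

A beam of power $P=\int|U|^2dX$ obeys the nonlocal nonlinear Schr\"odinger equation
\begin{equation}
i\partial_zU+\frac{1}{2k}\partial_X^2U+\frac{k}{n_0}\Delta n\,U=0 .
\end{equation}
Define
\begin{equation}
\sigma=\sgn n_2,\qquad P_c=\frac{\pi n_0}{2k^2w_m|n_2|},\qquad h=2\sqrt{\frac{P_c}{P}},\qquad \Gamma=\frac{1}{kw_m^2h},
\end{equation}
and set $x=X/w_m$, $\tau=\Gamma z$, $U=(P/w_m)^{1/2}u$. The normalized intensity $\rho=|u|^2$ has unit integral, and
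\begin{equation}\label{nls}
ihu_\tau+\frac{h^2}{2}u_{xx}+Vu=0,\qquad V=\sigma\pi\int\sin|x-y|\,\rho(y,\tau)\,dy,
\end{equation}
with $\Delta n=|n_2|PV/(2\pi w_m)$. We take inputs in the Sobolev space $H^1$. Since $|V|,|V_x|\le\pi$, the solution exists for all $\tau$. Nothing below changes if $u$ is vector valued, so partially coherent beams are included.

The index and the force $F=V_x$ can be written exactly as gratings with a common envelope $N$:
\begin{equation}\label{N}
V=2\re(e^{i\sigma x}N),\qquad F=2\re(i\sigma e^{i\sigma x}N),\qquad
N=\frac{\pi}{2i}\int\sgn(x-y)e^{-i\sigma y}\rho\,dy .
\end{equation}
We also use the current $j=h\im(u^*u_x)$ and the quantities
\begin{equation}
K=h^2\int|u_x|^2dx,\qquad D=\int_0^\tau\sqrt K\,d\tau',\qquad \mu=\sup_x\int_x^{x+1}\rho\,dy .
\end{equation}
Here $K$ is the mean-square propagation angle in units of $(w_m\Gamma)^2$. The input, with intensity $\rho_0$ and current $j_0$, is characterized by three numbers:
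\begin{align}
\varepsilon&=\max\{K(0),\mu(0)\},\qquad
\eta=\sup_{|r|\le\pi}\int|\rho_0(x+r)-\rho_0(x)|\,dx,\\
a&=\varepsilon+\sup_x\Big|\int_{-\infty}^xe^{-i\sigma y}\rho_0\,dy\Big|+\sup_x\Big|\int_{-\infty}^xe^{-i\sigma y}j_0\,dy\Big| .
\end{align}
A small $\varepsilon$ means that the beam is broad and collimated, and a small $\eta$ that it is weakly modulated. The number $a$ measures the resonant seed. Throughout, $\|\cdot\|$ is the supremum norm in the transverse variable, and $c,C$ are positive constants that do not depend on the input profile.

For a smooth function $f(x)$ with bounded derivatives, Eq.~(\ref{nls}) gives
\begin{align}
\frac{d}{d\tau}\int f\rho&=\int f'j,\qquad \frac{dK}{d\tau}=2\int Fj=\frac{d}{d\tau}\int V\rho,\label{id1}\\
\frac{d^2}{d\tau^2}\int f\rho&=\int f'F\rho+h^2\int f''|u_x|^2-\frac{h^2}{4}\int f''''\rho .\label{id2}
\end{align}
These identities follow by differentiation for $H^2$ inputs, and by approximation for $H^1$ inputs. Since $|j|\le h|u||u_x|$, the Schwarz inequality yields
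\begin{equation}\label{basic}
\sqrt K\le\sqrt\varepsilon+2\int_0^\tau\|N\|\,d\tau',\qquad \Big|\int f(\rho-\rho_0)\Big|\le\|f'\|D .
\end{equation}
Let $\chi$ equal 1 on a unit interval and fall linearly to zero over a distance $W\ge1$. Equation~(\ref{id1}) shows that $(\int\chi^2\rho)^{1/2}$ changes at a rate of at most $\sqrt K/W$. Its initial value is at most $2\sqrt{W\varepsilon}$, so
\begin{equation}\label{mu}
\mu\le8W\varepsilon+2D^2/W^2 .
\end{equation}

Fix a smooth, odd, nondecreasing function $S$ with $S(x)=\sgn x$ for $|x|\ge1$. Let $Z$ be the envelope obtained from $N$ by replacing $\sgn$ with $S$. Then $\|Z-N\|+\|Z_x\|\le C\mu$. Appendix~\ref{appA} shows that for $h\le2$
\begin{equation}\label{Z}
Z_{\tau\tau}=\Big(\G-\frac{h^2}{4}\Big)Z+\mathcal E,\qquad
(\G f)(x)=\frac{\pi}{2i}\int\sgn(x-y)f(y)\rho_0(y)\,dy,
\end{equation}
with
\begin{equation}\label{E}
\|\mathcal E\|\le C\big(\varepsilon+K+D^2+\|N\|^2+\eta\|N\|\big).
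\end{equation}

\subsection{Gain spectrum}

The beam profile disappears from $\G$ if position is measured by the accumulated power,
\begin{equation}
m(x)=\int_{-\infty}^x\rho_0\,dy\in[0,1].
\end{equation}
In this variable $\G$ has the kernel $(\pi/2i)\sgn(m-m')$, and direct integration gives
\begin{equation}
\G e_\nu=\frac1\nu e_\nu,\qquad e_\nu=e^{-i\pi\nu m},\qquad \nu=\pm1,\pm3,\dots
\end{equation}
The $e_\nu$ form an orthonormal basis of $L^2(\rho_0dx)$. Put $\lambda_\nu^2=1/\nu-P_c/P$, and suppose that $\lambda\equiv\lambda_1\ge\lambda_*>0$. The constants in this subsection depend only on $\lambda_*$.

The propagators of Eq.~(\ref{Z}) are $\Pi_\tau=\sinh(\tau\sqrt{\G-h^2/4})/\sqrt{\G-h^2/4}$ and its derivative $\dot\Pi_\tau$. Each is an entire function $\varphi(\G)$ and can be written as $\varphi(0)+\G\tilde\varphi(\G)$, where $\tilde\varphi(\Lambda)=[\varphi(\Lambda)-\varphi(0)]/\Lambda$. All eigenvalues except $\Lambda=1$ lie in $[-1,1/3]$, where $\Lambda-h^2/4\le\lambda^2/3$. On this interval $|\varphi(0)|+|\tilde\varphi|\le C(1+\tau^3)e^{\lambda\tau/\sqrt3}$ by the mean value theorem. Moreover $\G$ maps $L^2(\rho_0dx)$ boundedly to bounded functions. Hence
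\begin{equation}\label{prop}
\|\Pi_\tau f\|+\|\dot\Pi_\tau f\|\le Ce^{\lambda\tau}\|f\|,
\end{equation}
and the bound improves to $Ce^{2\lambda\tau/3}\|f\|$ when $f$ is orthogonal to $e_1$.

The initial values are $Z(0)=\G(e^{-i\sigma y})+O(\varepsilon)$ and $Z_\tau(0)=\G(-i\sigma e^{-i\sigma y}j_0/\rho_0)+O(\varepsilon)$. For the second we used $\int_x^{x+1}|j_0|\le\sqrt{\mu(0)K(0)}\le\varepsilon$. Both main terms are $O(a)$. Without the remainders, they evolve into
\begin{equation}
N_{\rm lin}=\sum_\nu\frac1\nu\Big(\alpha_\nu\cosh\lambda_\nu\tau+\beta_\nu\frac{\sinh\lambda_\nu\tau}{\lambda_\nu}\Big)e_\nu ,
\end{equation}
where
\begin{equation}
\alpha_\nu=\int e^{i\pi\nu m-i\sigma y}\rho_0\,dy,\qquad \beta_\nu=-i\sigma\int e^{i\pi\nu m-i\sigma y}j_0\,dy .
\end{equation}
The amplitude of the fastest mode is $A=\frac12(\alpha_1+\beta_1/\lambda)$, and $|A|\le Ca$.

We control the remainder by a continuity argument of the type used in Ref.~\cite{GS}. Suppose that $\|N\|\le bae^{\lambda\tau}$ up to some distance. Equations~(\ref{basic}), (\ref{mu}) with $W=1$, and (\ref{E}) give
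\[
\mu+\|\mathcal E\|\le C\big[\varepsilon(1+\tau^2)+\eta bae^{\lambda\tau}+b^2a^2e^{2\lambda\tau}\big].
\]
Duhamel's formula and Eq.~(\ref{prop}) then give
\[
\|N-N_{\rm lin}\|\le C\big(\varepsilon+b\eta\tau a+b^2a^2e^{\lambda\tau}\big)e^{\lambda\tau}.
\]
Thus $\|N\|\le C_1ae^{\lambda\tau}(1+b\eta\tau+b^2ae^{\lambda\tau})$, with $C_1$ independent of $b$. Choose $b=4C_1$. As long as $b\eta\tau\le1$ and $b^2ae^{\lambda\tau}\le1$, the assumed bound holds with a strict margin and so continues. We have proved the following.

\begin{result}\label{r1}
Let $\lambda=\sqrt{1-P_c/P}\ge\lambda_*>0$. For every input and every $\tau\ge0$ with $\eta\tau+ae^{\lambda\tau}\le c$, the solution of Eq.~(\ref{nls}) satisfies $\|N\|\le Cae^{\lambda\tau}$ and
\begin{equation}
\|N-N_{\rm lin}\|\le C\big(\varepsilon+\eta\tau a+a^2e^{\lambda\tau}\big)e^{\lambda\tau},\qquad
\|N_{\rm lin}-Ae^{\lambda\tau}e^{-i\pi m}\|\le Cae^{2\lambda\tau/3}.
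\end{equation}
\end{result}

In the convention of Eq.~(\ref{pw}), the gains $g_\nu=2\Gamma\lambda_\nu$ are therefore
\begin{equation}\label{gain}
g_\nu=\frac{1}{kw_m^2}\sqrt{\frac{P}{\nu P_c}-1},\qquad \nu=1,3,5,\dots<P/P_c .
\end{equation}
The largest gain is finite, and depends on the beam only through its power. The pole of Eq.~(\ref{pw}) reflects the infinite power of a plane wave.

Equation~(\ref{gain}) agrees with the FWM picture of Ref.~\cite{Wang}. In a flat beam of width $Lw_m$, mode $\nu$ has $w_m|k_X|=1-\sigma\pi\nu/L$. As $L\to\infty$, the growth factor at this wave number tends to $\gamma=P/(4\nu kw_m^2P_c)$ and the mismatch to $\Delta k=1/(kw_m^2)-2\gamma$. The condition $|\Delta k|<2|\gamma|$ becomes $P>\nu P_c$.

\subsection{Necessary and sufficient condition for MI}

At $P=P_c$ the propagators grow only polynomially. The preceding argument then gives $\|N\|\le Cae^{\lambda\tau}$ for every $\lambda>0$, with $c$ and $C$ depending on $\lambda$, so the gain is zero.

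For $P<P_c$, energy conservation gives much more. Here the constants depend only on $P/P_c$. Since $(\sin|x|)''=2\delta(x)-\sin|x|$, two integrations by parts give
\begin{equation}\label{pot}
\int V\rho=\int f\,(\mathcal Lf)\,\rho+2\pi\sigma\int\rho^2,\qquad
\mathcal Lf=\sigma\pi\int\sin|x-y|\,f(y)\rho(y)\,dy,
\end{equation}
where $f=\rho_x/\rho$ on the set $\rho>0$. We have $\int f^2\rho\le4K/h^2=(P/P_c)K$ and $\int|\rho_x|\le2\sqrt K/h\le\sqrt K$. By Appendix~\ref{appB}, the norm of $\mathcal L$ on $L^2(\rho\,dx)$ is at most $1+4\int|\rho_x|$. Summing over unit intervals also gives $\int\rho^2\le\mu(1+\int|\rho_x|)$. In particular $|\int V\rho|\le C\varepsilon$ at the input. Because $K-\int V\rho$ is conserved,
\begin{equation}\label{en}
K\le C\varepsilon+\frac{P}{P_c}\big(1+4\sqrt K\big)K+2\pi\sigma\int\rho^2 .
\end{equation}
Choose $K_*\le1$ with $(P/P_c)(1+4\sqrt{K_*})<1$. While $K\le K_*$, the second term can be absorbed in the left side.

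In the case $n_2<0$, the last term of Eq.~(\ref{en}) is negative, so $K\le C\varepsilon$. For small $\varepsilon$, continuity shows that $K$ never reaches $K_*$.

In the case $n_2>0$, we obtain $K\le C_2(\varepsilon+\mu)$. Let $\bar K$ be the maximum of $K$ on $[0,\tau]$, so that $D^2\le\tau^2\bar K$. Equation~(\ref{mu}) with $W=1+2\sqrt{C_2}\,\tau$ gives $\bar K\le C_2\varepsilon(1+8W)+\bar K/2$, and hence $\bar K\le C\varepsilon(1+\tau)$.

In both cases, an integration by parts in Eq.~(\ref{N}) gives $\|N\|\le C\int|\rho_x|\le C\sqrt K$.

\begin{result}\label{r2}
Let $P<P_c$. If $n_2<0$ and $\varepsilon\le c$, then $K+\|V\|^2\le C\varepsilon$ for all $\tau\ge0$. If $n_2>0$, then $K+\|V\|^2\le C\varepsilon(1+\tau)$ as long as $\varepsilon(1+\tau)\le c$.
\end{result}

Thus the resonant MI of a broad beam has positive gain if and only if $P>P_c$. A restriction on distance is to be expected for $n_2>0$. In that case Eq.~(\ref{pw}) also has an ordinary long-wave band, whose gain is proportional to the intensity and vanishes as the beam widens at fixed power.

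\section{The nonlinear stage of MI: reduction to a single orbit}\label{sec3}

\subsection{Evolution equations in the broad-beam limit}

Consider a sequence of inputs for which $P/P_c$ tends to a limit in $(1,\infty]$ and
\begin{equation}\label{hyp}
a\to0,\qquad \varepsilon/a\to0,\qquad \eta\ln(1/a)\to0,\qquad \liminf|A|/a>0 .
\end{equation}
The seed is weak, exceeds the finite-width corrections, and overlaps the fastest mode. Examples are given in Sec.~\ref{cons}. We shift the distance and remove the phase of that mode:
\begin{equation}\label{shift}
t=\tau-T,\quad T=\frac1\lambda\ln\frac1{|A|},\qquad
\theta=\sigma x-\pi m(x)+\arg A,\qquad Y=Ne^{i\pi m-i\arg A}.
\end{equation}
Then $V=2\re(Ye^{i\theta})$. By Result~\ref{r1} and Eq.~(\ref{basic}), there is a fixed $t_0$ such that, uniformly for $-T\le t\le t_0$,
\begin{equation}\label{early}
\|Y-e^{\lambda t}\|\le Ce^{2\lambda t}+o(1),\qquad \sqrt K+D\le Ce^{\lambda t}+o(1).
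\end{equation}
Since $\|F\|\le\pi$, both $K$ and $D$ remain bounded up to any fixed $t_{\max}$.

Appendix~\ref{appC} shows that every subsequence has a further subsequence along which $Y(x,t)-Y(m(x),t)\to0$, uniformly in $x$ and locally uniformly in $t$. The continuous limit $Y(m,t)$ solves the following closed problem, in which $h\in[0,2)$ and $\lambda$ denote their limiting values.

To each $m$ is attached a state on the circle of $\theta$. It starts uniform and at rest at $t=-\infty$, and evolves by
\begin{subequations}\label{state}
\begin{align}
&ih\psi_t+\frac{h^2}{2}\psi_{\theta\theta}+2\re(Ye^{i\theta})\psi=0,&&\psi\to1&&(h>0),\\
&\theta_t=p,\quad p_t=2\re(iYe^{i\theta}),&&(\theta,p)\to(\vartheta,0)&&(h=0).
\end{align}
\end{subequations}
For $h>0$, let $\langle\cdot\rangle$ be the expectation in $\psi$ with measure $d\theta/2\pi$ and $p=-ih\partial_\theta$. For $h=0$, let it be the uniform average over the ray label $\vartheta$. The states are coupled through
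\begin{equation}\label{closed}
Y=\hat\G B,\qquad B(m,t)=\langle e^{-i\theta}\rangle,\qquad \hat\G=e^{i\pi m}\G e^{-i\pi m},
\end{equation}
and the solution satisfies
\begin{equation}\label{asym}
\|Y-e^{\lambda t}\|=O(e^{2\lambda t})\qquad(t\to-\infty).
\end{equation}
For a given $Y=O(e^{\lambda t})$, Eq.~(\ref{state}) has a unique solution. It is obtained by iterating the integral form of the equation from $t=-\infty$.

\subsection{Uniqueness and symmetry of the limit}

We show that Eqs.~(\ref{state})--(\ref{asym}) have only one solution. The analogue of Eq.~(\ref{id2}) on the circle reads, for every $h\ge0$,
\begin{equation}\label{B}
B_{tt}+\frac{h^2}{4}B=Y+Q,\qquad Q=-Y^*\langle e^{-2i\theta}\rangle-\langle p\,e^{-i\theta}p\rangle .
\end{equation}
Let $\delta$ denote the difference between two solutions, and put $d=\sup_{t\le t_1}e^{-2\lambda t}\|\delta Y\|$ for some $t_1\le0$. This number is finite by Eq.~(\ref{asym}).

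Measure the states in $H^1$ when $h>0$, and by the supremum of $|\theta-\vartheta|+|p|$ when $h=0$. Gronwall's inequality applied to the integral form of Eq.~(\ref{state}) gives two bounds for $t\le t_1$, uniformly in $m$ and $t_1$. Each state lies within $Ce^{\lambda t}$ of the uniform one, and the two states differ by at most $Cde^{2\lambda t}$. Each term of $Q$ contains two factors that vanish in the uniform state. Consequently
\[
\|\delta Q\|\le Cde^{3\lambda t},\qquad \|\delta Y_t\|\le Cde^{2\lambda t}.
\]
Equations~(\ref{closed}) and (\ref{B}) give
\[
\delta Y_{tt}=(\hat\G-h^2/4)\,\delta Y+\hat\G\,\delta Q,
\]
and the propagators of this equation obey Eq.~(\ref{prop}). In Duhamel's formula started at $t_2$, the initial terms are $O(e^{\lambda(t-t_2)}e^{2\lambda t_2})$ and vanish as $t_2\to-\infty$. Therefore
\[
\|\delta Y(t)\|\le C\int_{-\infty}^te^{\lambda(t-t')}\,d\,e^{3\lambda t'}dt'\le Cde^{3\lambda t}.
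\]
It follows that $d\le Ce^{\lambda t_1}d$, so $d=0$ for sufficiently negative $t_1$. For $t>t_1$, $\|\delta Y\|$ is bounded by a constant times the difference of the states, and Gronwall's inequality keeps both at zero.

Uniqueness now removes the dependence on $m$. The kernel of $\hat\G$ is $(\pi/2i)\sgn(r)e^{i\pi r}$, with $r=m-m'$. For $0<r<1$ it takes the same value at $r$ and at $r-1$. Thus $\hat\G$ is a convolution on the circle $m\bmod1$, and $\hat\G1=1$. Any rotation of a solution in $m$ is again a solution with the asymptotics~(\ref{asym}), and must coincide with it. Hence $Y$ is independent of $m$ and equals $B$.

The reflection $\theta\to-\theta$ maps this solution to one with $Y$ replaced by $Y^*$. So $Y$ is a real function $M(t)$, and the problem becomes
\begin{equation}\label{hmf}
\begin{gathered}
ih\psi_t+\frac{h^2}{2}\psi_{\theta\theta}+2M\cos\theta\,\psi=0\quad(h>0),\qquad
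\theta_{tt}=-2M\sin\theta\quad(h=0),\\
M=\langle\cos\theta\rangle,\qquad M=e^{\lambda t}+O(e^{2\lambda t})\quad(t\to-\infty).
\end{gathered}
\end{equation}
These are the attractive HMF equations in their wave~\cite{Chavanis,Plestid} and classical~\cite{AR} forms. The solution is the orbit that leaves the uniform state at rest. It exists because sequences satisfying Eq.~(\ref{hyp}) exist for every $h\in[0,2)$; see Eq.~(\ref{ex1}).

Since all subsequences have the same limit, the whole sequence converges. Equation~(\ref{early}) makes the convergence uniform back to the input plane. Appendix~\ref{appC} also gives the convergence of the intensity and the spectrum. Finally, conservation of $K-\int V\rho$ gives $K=\int V\rho+o(1)$.

\begin{result}\label{r3}
Under the conditions~(\ref{hyp}), for either sign of $n_2$ and every fixed $t_{\max}$,
\begin{equation}\label{main}
\sup_{x,\ 0\le\tau\le T+t_{\max}}\Big|V(x,\tau)-2M(\tau-T)\cos\big[\sigma x-\pi m(x)+\arg A\big]\Big|\to0 ,
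\end{equation}
where $M$ is the unique solution of Eq.~(\ref{hmf}) and depends only on the limit of $P/P_c$. At each fixed $t$, $K\to2M^2$, and
\[
\int G(m,\theta)\rho\,dx\to\int_0^1\langle G(m,\cdot)\rangle\,dm
\]
for every continuous $G$ that is $2\pi$-periodic in $\theta$. The distribution of power over $\sigma hw_mk_X$ converges weakly to the distribution of $p$ in the orbit~(\ref{hmf}).
\end{result}

The grating therefore has the same amplitude, $|n_2|PM/(\pi w_m)$, at every transverse position. The beam profile enters only through the phase $\pi m(x)$. The seed determines only the delay $T$ and the position of the fringes. In this medium the orbit~(\ref{hmf}) plays the part that the Akhmediev breather plays in a local one.

\subsection{Physical consequences}\label{cons}

\emph{Induced MI.} Take any normalized profile $f\in H^1$ and the input
\begin{equation}\label{ex1}
u\propto f(x/L)\,(1+\delta\cos x),\qquad 1/L\ll\delta\ll1 .
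\end{equation}
Then $\varepsilon=O(1/L+\delta^2)$ and $\eta,a=O(\delta)$. All nonresonant integrals are $O(1/L)$ by integration by parts, so
\[
A=\frac\delta2\int_0^1e^{i\pi m}dm+o(\delta)=\frac{i\delta}{\pi}+o(\delta).
\]
The conditions~(\ref{hyp}) hold. The nonlinear stage occurs around $z=(2/g_1)\ln(\pi/\delta)$, whatever the profile.

\emph{Spontaneous MI.} Replace $\cos x$ in Eq.~(\ref{ex1}) by $\sum_n\zeta_nq(x-n)$, where $q\ge0$ is a smooth bump on $(0,1)$ and the $\zeta_n$ are independent random signs. Fix the peak intensity, so that $h^2=O(1/L)$, and let $L^{-1/2}\ll\delta\ll1/\ln L$. Then $\varepsilon=O(1/L)$ and $\eta=O(\delta)$.

Replacing $m$ by its noiseless value changes $A$ by $O(a\delta)$, after an integration by parts. The integrals defining $a$ and $A$ are then, up to $O(1/L)$ and normalization, sums of small independent terms with total variance of order $\delta^2/L$. By Kolmogorov's maximal inequality and the central limit theorem, $a$ and $|A|$ are both of order $\delta/\sqrt L$ with probability as close to one as desired. Result~\ref{r3} thus holds in probability, with $h=0$ in the limit.

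\emph{The grating never vanishes.} Equation~(\ref{hmf}) conserves $\langle p^2\rangle-2M^2$, whose value is zero. If $M$ vanished at some $t$, the state would be at rest with no force acting. It would then be stationary for all $t$, contradicting $M\sim e^{\lambda t}$. Hence $M>0$ throughout. In particular, for every $P>P_c$, arbitrarily small seeds produce a grating whose size is independent of the seed.

\emph{Caustics at high power.} For $h=0$ the orbit has no parameter. The ray derivative $\xi=\partial_\vartheta\theta|_{\vartheta=0}$ obeys $\xi_{tt}=-2M\xi$, with $\xi\to1$ as $t\to-\infty$. Consider $0<\vartheta<\pi$; the other rays follow by reflection. While $\xi>0$ and $\theta>0$, we have $p<0$ and
\[
(\xi p-\xi_t\theta)_t=2M\xi(\theta-\sin\theta)\ge0 .
\]
So $\theta/\xi$ increases, and $\xi\vartheta\le\theta\le\vartheta$ up to the first zero $t_c$ of $\xi$. On this interval $M_t=-\langle p\sin\theta\rangle>0$, so $t_c$ is finite by Sturm comparison.

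Concavity of the sine gives $\sin\theta\ge\xi\sin\vartheta$, and hence $\theta_{tt}\le\xi_{tt}\sin\vartheta$. Integrating twice, we find $\theta\le\vartheta-(1-\xi)\sin\vartheta$. The rays thus focus at the fringe centers at $t_c$, and at that distance
\begin{equation}
M(t_c)\ge\frac1\pi\int_0^\pi\cos(\vartheta-\sin\vartheta)\,d\vartheta=J_1(1)>0.44 .
\end{equation}
Result~\ref{r3} remains valid beyond $t_c$.

\emph{Breakdown of the FWM picture.} For $h=0$, $p(\vartheta,t)$ is real analytic in $\vartheta$. Indeed, the iteration for Eq.~(\ref{state}) converges in a complex strip at early $t$, and the ray equation preserves analyticity. The function $p$ is odd in $\vartheta$ and is not identically zero, since $\langle p^2\rangle=2M^2>0$. Its distribution therefore has no atoms.

By Result~\ref{r3}, at any fixed $t$ the fraction of power in $|k_X|\le n/w_m$ tends to zero as $P/P_c\to\infty$, for every fixed $n$. The pump is completely depleted, and the light spreads over a number of diffraction orders proportional to $\sqrt{P/P_c}$. No truncation to a fixed number of waves can describe this stage.

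\section{Conclusion}

For broad beams in the Kerr medium with sine-oscillatory response, the infinite plane-wave gain is replaced by the finite spectrum~(\ref{gain}), which depends only on the total power. The resonant MI occurs if and only if $P>P_c$. Below this power the beam is nonlinearly stable, at all distances when $n_2<0$ and over distances of order $1/\varepsilon$ when $n_2>0$. Above it, the nonlinear stage converges to one HMF orbit determined by $P/P_c$, independently of the beam profile, the seed and the sign of $n_2$.

These results concern the unbounded $(1+1)$-dimensional model~(\ref{dn}), (\ref{R}), and do not include the walls of a cell. Result~\ref{r3} requires a seed larger than $\varepsilon$ and covers any fixed range of $t$. The behavior of the orbit as $t\to\infty$ remains open.

\appendix

\section{Remainder in the grating equation}\label{appA}

Insert $f(y)=(\pi/2i)S(x-y)e^{-i\sigma y}$ in Eq.~(\ref{id2}). We have $f'=-i\sigma f$ and $f''''=f$, apart from bounded terms supported in $|y-x|\le1$, which contribute $O(\mu)$. The term containing $f''$ is $O(K)$. With $F=2\re(i\sigma e^{i\sigma y}Z)+O(\mu)$, this gives
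\[
Z_{\tau\tau}+\frac{h^2}{4}Z=\frac{\pi}{2i}\int S(x-y)\big[Z(y)-e^{-2i\sigma y}Z^*(y)\big]\rho\,dy+O(\mu+K).
\]
By Eq.~(\ref{basic}), replacing $\rho$ with $\rho_0$ costs at most $C(\|Z\|+\mu)D$. The first term in the brackets then gives $\G Z+O(\varepsilon)$.

For the second term, shifting the integration variable by $r=\pi/|\ell|$ shows that, for any bounded $f$ and integer $\ell\ne0$,
\begin{equation}\label{osc}
\Big|\int fe^{i\ell y}\rho_0\,dy\Big|\le\frac\eta2\|f\|+\frac12\int|f(y+r)-f(y)|\rho_0\,dy .
\end{equation}
With $f=S(x-y)Z^*(y)$, the right side is $O(\eta\|Z\|+\mu+\varepsilon)$. Equation~(\ref{E}) follows from $\|Z\|\le\|N\|+C\mu$, $\mu\le1$, $\eta\le2$, and Eq.~(\ref{mu}) with $W=1$.

\section{Norm of the interaction operator}\label{appB}

The operator $\mathcal L$ in Eq.~(\ref{pot}) is compact and self-adjoint on the real space $L^2(\rho\,dx)$. Let $v$ be an eigenfunction with eigenvalue $\Lambda$, where $|\Lambda|\ge1$. Then
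\[
v=\im(e^{ix}\mathcal N),\qquad \mathcal N=\frac{\sigma\pi}{\Lambda}\int\sgn(x-y)e^{-iy}v\rho\,dy .
\]
Since $|\mathcal N_x|\le2\pi\rho|\mathcal N|$, the function $\mathcal N$ has no zeros, and its limits at $\pm\infty$ are nonzero. Its phase $\phi$ obeys
\[
\phi_x=-\frac{2\sigma\pi}{\Lambda}\rho\sin^2(x+\phi).
\]
Because $\mathcal N(+\infty)=-\mathcal N(-\infty)$, the phase changes by at least $\pi$. Integrating $\rho e^{2i\phi}e^{2ix}$ by parts, we obtain
\[
|\Lambda|\le2\int\rho\sin^2(x+\phi)=1-\int\rho\cos2(x+\phi)\le1+\frac12\int|\rho_x|+2\pi\int\rho^2 .
\]
Finally $\int\rho^2\le\|\rho\|\le\frac12\int|\rho_x|$, so $|\Lambda|\le1+4\int|\rho_x|$.

\section{Passage to the broad-beam limit}\label{appC}

We use a two-scale version of the Wigner-measure method~\cite{LP}. In Eq.~(\ref{shift}), replace $m$ by
\[
\tilde m(x)=\frac12\int[1+S(x-y)]\rho_0(y)\,dy .
\]
This function satisfies $|\tilde m-m|\le C\varepsilon$ and $0\le\tilde m_x\le C\varepsilon$, so the replacement does not affect the conclusions. All $o(1)$ terms below are uniform on bounded sets of $s$ and $t$.

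\emph{Distribution of power.} For $g\in C^1[0,1]$, Eq.~(\ref{basic}) gives
\[
\int g(\tilde m)\rho\,dx=\int g(\tilde m)\rho_0\,dx+O(\varepsilon D)\to\int_0^1g\,dm .
\]
The power in any interval of $\tilde m$ therefore tends uniformly to the length of that interval. A unit interval of $x$ has $\tilde m$-length $O(\varepsilon)$, so $\mu\to0$.

\emph{Compactness.} Introduce the mutual intensity and its moments,
\[
J(x,s,t)=u^*\Big(x-\frac{\sigma hs}{2}\Big)u\Big(x+\frac{\sigma hs}{2}\Big),\qquad
\Phi_\ell[g](s,t)=\int g(\tilde m)e^{i\ell\theta}J\,dx ,
\]
where $\ell$ is an integer. They satisfy $\int|J_s|\,dx\le\sqrt K$ and $|\Phi_\ell[g]|\le\int_0^1|g|\,dm+o(1)$. Equation~(\ref{nls}) gives
\[
J_t=i\sigma J_{xs}+\frac ih(V_+-V_-)J,\qquad V_\pm=V(x\pm\sigma hs/2).
\]
Over a distance $r$, $N$ changes by at most $\pi(|r|+1)\mu$. Integrating $F$ between the two points therefore gives
\[
\frac{V_+-V_-}{h}=2\omega(s)\re(iYe^{i\theta})+o(1),\qquad \omega(s)=\frac2h\sin\frac{hs}{2}.
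\]
After an integration by parts in $x$, we have for $g\in C^1$
\begin{equation}\label{pre}
\partial_t\Phi_\ell[g]=\ell\,\partial_s\Phi_\ell[g]-\omega\int g(\tilde m)e^{i\ell\theta}\big(Ye^{i\theta}-Y^*e^{-i\theta}\big)J\,dx+o(1).
\end{equation}
The moments are thus equicontinuous in $(s,t)$. By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence converges locally uniformly for all $\ell$ and all continuous $g$. The limit has the form $\int_0^1g\,\Phi_\ell(m,s,t)\,dm$, with $|\Phi_\ell|\le1$.

\emph{Limit equation.} By Eq.~(\ref{N}),
\[
Y(x,t)=\frac{\pi}{2i}\int\sgn(x-y)\,e^{i\pi[\tilde m(x)-\tilde m(y)]}e^{-i\theta(y)}\rho\,dy .
\]
Replace the sign by a continuous function of $\tilde m(x)-\tilde m(y)$, bounded by 1, that equals the sign when this difference exceeds $\kappa$ in modulus. The error is $O(\kappa)+o(1)$. The resulting test functions, indexed by $\tilde m(x)$, form a relatively compact family in $C[0,1]$. Letting $\kappa\to0$ after the limit, we find that $Y(x,t)-Y(\tilde m(x),t)\to0$ uniformly, where
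\[
Y(\cdot,t)=\hat\G\,\Phi_{-1}(\cdot,0,t).
\]
This limit is continuous in $t$ and Lipschitz in $m$. Equation~(\ref{pre}) becomes, in the weak sense,
\begin{equation}\label{hier}
\partial_t\Phi_\ell=\ell\,\partial_s\Phi_\ell-\omega(s)\big(Y\Phi_{\ell+1}-Y^*\Phi_{\ell-1}\big),
\end{equation}
with $\omega(s)=s$ if $h=0$.

Equation~(\ref{early}) gives Eq.~(\ref{asym}). It also gives, for $t\le t_0$,
\begin{equation}\label{past}
\int_0^1|\Phi_\ell-\delta_{\ell0}|\,dm\le C(|\ell|+|s|)e^{\lambda t}.
\end{equation}
To see this, set $s=0$ in $\Phi_\ell[g]$ at the cost $\|g\||s|\sqrt K$. Then replace $\rho$ by $\rho_0$ at the cost $(|\ell|\|g\|+o(1))D$, and apply Eq.~(\ref{osc}) when $\ell\ne0$.

It remains to identify $\Phi$ with the moments of the state~(\ref{state}) driven by $Y$.

\emph{The case $h>0$.} The moments $\int e^{i\ell\theta}\psi^*(\theta-hs/2)\psi(\theta+hs/2)\,d\theta/2\pi$ also satisfy Eqs.~(\ref{hier}) and (\ref{past}). Let $\Delta(t)\le2$ be the supremum over $\ell$ and $s$ of their $L^1(dm)$ distance from $\Phi_\ell$. Integrate Eq.~(\ref{hier}) along the lines $s+\ell(t-t')$ from $t'=-\infty$, where the difference vanishes by Eq.~(\ref{past}). Since $|\omega|\le2/h$,
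\[
\Delta(t)\le\frac4h\int_{-\infty}^t\|Y\|\,\Delta\,dt' .
\]
As $\|Y\|$ is integrable at $-\infty$, this forces $\Delta=0$.

\emph{The case $h=0$.} Multiplication by $e^{i(\kappa\tilde m+\ell\theta)}$ and translation by $\sigma hs$ are unitary operators that commute up to $O(h)$ in norm. The limit of $\Phi_\ell[e^{i\kappa m}](s,t)$ is therefore a continuous positive-definite function of $(\kappa,\ell,s)$. By Bochner's theorem it is the Fourier transform of a probability measure in $(m,\theta,p)$. The bound on $K$ gives this measure a locally bounded second moment in $p$.

Equation~(\ref{hier}) is the Fourier transform of the Liouville equation for
\[
m_t=0,\qquad \theta_t=p,\qquad p_t=2\re(iYe^{i\theta}).
\]
A measure with finite first moment that solves the Liouville equation of a Lipschitz vector field is transported by the flow of that field~\cite{AGS}. The force is $O(e^{\lambda t})$, so $p$ has a limit on every ray as $t\to-\infty$. By Eq.~(\ref{past}), this limit is almost surely zero. Then $p=O(e^{\lambda t})$ and $\theta$ has a limit $\vartheta$. Equation~(\ref{past}) shows that $(m,\vartheta)$ is uniformly distributed, which is the state~(\ref{state}).

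In both cases $\Phi_{-1}(m,0,t)=\langle e^{-i\theta}\rangle$, which proves Eq.~(\ref{closed}). The moments with $s=0$ determine the intensity distribution, and $\Phi_0[1](s,t)$ is the characteristic function of the angular spectrum. Their convergence gives the remaining statements of Result~\ref{r3}.

\end{document}
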